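# The Stability Balloon of Exact Quasipatterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Like stripes, quasipatterns are stable only within a band of wavenumbers. This band has been computed from the long-wave limit of phenomenological Ginzburg-Landau equations. We determine it rigorously, to leading order near threshold, for exact steady quasipatterns of an isotropic Swift-Hohenberg equation, allowing arbitrary perturbations in $L^2(\mathbb R^2)$. The result covers octagonal, decagonal and dodecagonal symmetry and infinitely many higher orders. Inside the band spectrally stable quasipatterns exist arbitrarily close to threshold, and outside it every quasipattern with the same leading amplitudes is unstable. In the octagonal case the known sideband limits are confirmed. In the decagonal and dodecagonal cases the phase and phason equations are not sufficient. They miss a zigzag instability that makes the band asymmetric, and for dodecagonal patterns they can overestimate the Eckhaus limit itself.

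## 1 Introduction

Long-range order without periodicity was first identified in metallic alloys [1]. Its counterpart far from equilibrium, the quasipattern, has been seen in Faraday waves [2,3] and in optical feedback systems [4]. Amplitude equations explain its selection: a state made of many plane waves is favored when waves of different orientation compete only weakly [5]. Model equations with this property were given in [6,7].

Echebarria and Riecke [8] asked at which wavenumbers such a state is stable. Starting from coupled Ginzburg-Landau equations, they derived diffusion equations for the phase and phason modes of octagonal, decagonal and dodecagonal patterns, and obtained the long-wave stability limits. Two questions remained. First, perturbations of finite wavelength were examined only numerically, for particular coefficients. For hexagons without chirality the long-wave limits have been reported to be the relevant ones [9,10]. Second, the Ginzburg-Landau equations had to be treated as a phenomenological model.

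The obstacle to a derivation is that the wavevectors of a quasipattern are dense in the plane, which produces small divisors [11,12]. These modes also have to be accounted for in any long-wave stability theory [13]. Steady quasipatterns have been constructed by Nash-Moser methods for restricted sets of parameter values [14–16], and time-dependent ones by softer arguments [17]. These works do not determine a stable band. For periodic rolls, necessary and sufficient stability conditions were proved by Mielke [18].

Here we prove an analogue of Mielke's theorem for quasipatterns, to leading order in the distance from threshold. The stable region is bounded by an Eckhaus condition involving all modulation wavelengths, a zigzag condition and a cross-roll condition. The proof separates the phase and phason modes using the derivatives of the pattern itself. This idea comes from the KAM theory of elliptic equations of Kozlov and Moser [19,20]. We combine it with a Newton scheme with approximate inverses [21] and with exponentially weighted estimates [22].

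Section 2 introduces the model and states the theorem. Sections 3–5 evaluate the stability limits for the three symmetries considered in [8]. The theorem is proved in section 6, and section 7 contains the conclusions.

## 2 Model and Stability Conditions

### 2.1 Ginzburg-Landau Equations

Let $S$ be the star of $2N$ unit vectors at angles $\pi j/N$. We consider the isotropic gradient equation

$$\partial_tu=-(1+\Delta)^2u+\epsilon^2\Big[\mu u+\frac{\alpha}{(p-1)!}\,u^{p-1}-u\,W(u^2)\Big],\qquad x\in\mathbb R^2. \tag{1}$$

Here $W$ is a real radial Fourier multiplier, bounded together with its first two derivatives and normalized by $2W(0)+W(2)=1$. There are three families:

* $N=4,8,16,\dots$, with $\alpha=0$;
* $N=5$, with $p=5$ and $\alpha>0$;
* $N=2^b3^c\ge6$, $c\ge1$, with $p=3$ and $\alpha>0$.

Choose one vector $n_j$, $j=1,\dots,N$, from each antipodal pair of $S$. For $\alpha>0$ choose them so that they fall into $N/p$ *classes*, each a regular $p$-gon with zero sum. Set $J_{jl}=1$ if $j$ and $l$ are in the same class, and $J_{jl}=0$ otherwise. For $\alpha=0$ set $J=0$.

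The star generates the quasilattice $\Lambda=\mathbb Z[e^{i\pi/N}]$. Its rank $d$ is Euler's totient of $2N$, which equals $N$, $4$ and $2N/3$ in the three families. Let $|\lambda|_*$ be the least number of vectors of $S$ with sum $\lambda$. We use three facts.

**(A1)** A unit vector of $\Lambda$ belongs to $S$. All its conjugates have modulus one, so it is a root of unity by Kronecker's theorem.

**(A2)** $|\lambda|\ge|\lambda|_*^{-d}$ for $\lambda\ne0$. The product of the $d$ conjugates of $\lambda$ is a nonzero integer, and each has modulus at most $|\lambda|_*$.

**(A3)** The vectors $(h(n_j))_j$, with $h:\Lambda\to\mathbb R$ additive, form $\ker J$. They lie in $\ker J$, and both spaces have dimension $d$. These are the phase and phason shifts.

Insert $u=\sum_jA_j(\epsilon x/2,\epsilon^2t)e^{in_j\cdot x}+c.c.$ into (1). Four unit vectors with zero sum cancel in pairs, and the only resonances of order $p$ are the classes and their negatives. The formal amplitude equations are therefore

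$$\partial_TA_j=\mu A_j+(n_j\cdot\nabla)^2A_j-A_j\sum_lg_{jl}|A_l|^2+\alpha\prod_{l\ne j,\ J_{jl}=1}\overline{A_l}. \tag{2}$$

Here $g_{jj}=1$, and for two different modes at an angle $\vartheta$ the coupling is

$$g(\vartheta)=2\big[W(0)+W(2\cos\tfrac\vartheta2)+W(2\sin\tfrac\vartheta2)\big].$$

Every symmetric choice of couplings is obtained for some $W$. For $N=4,5,6$ these are the equations of [8].

The quasipattern with wavenumber $k=\sqrt{1+\epsilon q}$ corresponds to $A_j=Re^{iqn_j\cdot X}$, where $R>0$ and

$$\mu-q^2+a=R^2\sum_lg_{jl},\qquad a=\alpha R^{p-2}. \tag{3}$$

Its leading-order profile is $U_0=R\sum_{n\in S}e_n$, with $e_\xi=e^{i\xi\cdot x}$.

### 2.2 Sideband analysis

Homogeneous perturbations of the phases are damped by the matrix $aJ$, and those of the moduli by

$$M_{jl}=2R^2g_{jl}+a(2\delta_{jl}-J_{jl}).$$

If $\vartheta_j$ is the direction of $n_j$, the vectors $(e^{ih\vartheta_j})_j$ with $h$ even are eigenvectors of $M$. We denote the eigenvalues by $m_h$ and the least of them by $m_*$.

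A sideband with wavevector $K$ has components $v_{\pm n_j}=(r_j\pm s_j)/\sqrt2$, where $r$ perturbs the moduli and $s$ the phases. With $P=\operatorname{diag}(n_j\cdot K)$, its decay rates are the eigenvalues of the form

$$\begin{aligned}H_K(v)&=\sum_{n\in S}\big[(q+n\cdot K)^2-q^2\big]|v_n|^2+r^*Mr+a\,s^*Js\\&=r^*(M+P^2)r+s^*(aJ+P^2)s+4q\operatorname{Re}r^*Ps .\end{aligned} \tag{4}$$

Assume $M>0$. Then $H_K\ge0$ for all $K$ exactly when $|q|\le q_E$, where

$$\frac1{2q_E}=\sup_K\big\|(M+P^2)^{-1/2}P(aJ+P^2)^{-1/2}\big\|. \tag{5}$$

The supremum is over all $K$ with $P$ invertible. By the definition of $q_E$,

$$H_K(v)\ge\Big(1-\frac{|q|}{q_E}\Big)\big[r^*(M+P^2)r+s^*(aJ+P^2)s\big]. \tag{6}$$

The phases can be eliminated exactly. For a class $\kappa$, let $z_\kappa$ have entries $1/(n_j\cdot K)$ on $\kappa$ and zero elsewhere. Using $Ps+2qr$ as the variable, we find for real $r$

$$\min_sH_K=r^T(M-4q^2)r+|Pr|^2+4q^2\sum_\kappa\frac{a\,(z_\kappa\cdot r)^2}{1+a|z_\kappa|^2}. \tag{7}$$

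As $K\to0$ along a ray, (7) tends to $r^T(M-4q^2\Pi)r$, where $\Pi$ projects orthogonally onto $P\ker J$. This limit is nonnegative exactly when

$$4q^2\,x^TM^{-1}x\le|x|^2\qquad\text{for all }x\in P\ker J. \tag{8}$$

Condition (8) says that the diffusion matrix of the phase and phason equations is nonnegative. We write $q_L$ for the largest $|q|$ that satisfies it in all directions. This is the long-wave limit of [8].

**Proposition 1.** *One has $m_*\le4q_E^2\le4q_L^2$. If $a=0$ the three numbers are equal. If $4q_L^2\le a$, then $q_E=q_L$.*

*Proof.* The last two terms of (7) are nonnegative, which gives the first inequality. The limit $K\to0$ gives the second, and $\Pi=1$ when $a=0$. For $a>0$, (7) exceeds its limit by

$$|Pr|^2-4q^2\sum_\kappa\frac{(z_\kappa\cdot r)^2}{|z_\kappa|^2(1+a|z_\kappa|^2)}.$$

By the Cauchy-Schwarz inequality, $(z_\kappa\cdot r)^2\le|z_\kappa|^4\sum_{j\in\kappa}(Pr)_j^2$. The excess is therefore nonnegative when $4q^2\le a$. ∎

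### 2.3 The stability balloon

Equation (1) also admits perturbations elsewhere on the critical circle. Define

$$B_Uv=\Big(-\mu-\frac{\alpha\,U^{p-2}}{(p-2)!}+W(U^2)\Big)v+2U\,W(Uv),$$

and let $B(\xi',\xi)$ be the Fourier matrix elements of $B_{U_0}$. They vanish unless $\xi'-\xi$ lies in a finite set $\Gamma$. This set consists of the sums of two vectors of $S$ and, if $\alpha>0$, the sums of $p-2$ such vectors. For a unit vector $\xi$ at angles $\vartheta_j(\xi)$ to the $n_j$,

$$B(\xi,\xi)=-\mu+R^2\sum_jg\big(\vartheta_j(\xi)\big).$$

Let $S'$ be the finite set of unit vectors $\zeta\notin S$ such that $|\zeta+\lambda|=1$ for some $\lambda\in\Gamma\setminus\{0\}$. The equations $|\zeta|=|\zeta+n+n'|=1$ with $n+n'\neq0$ force $\zeta\in\{-n,-n'\}$. Hence $S'$ is empty unless $N=5$.

The cross-roll margin $\chi$ is the smaller of

$$\min_{|\xi|=1}B(\xi,\xi)\qquad\text{and}\qquad\inf_K\lambda_{\min}\Big[\operatorname{diag}\big((q+\zeta\cdot K)^2\big)_{\zeta\in S'}+B|_{S'}\Big].$$

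The second number is omitted when $S'$ is empty.

**Theorem.** *Let $(\mu,q,R)$ satisfy (3), let $k^2=1+\epsilon q$, and consider the conditions*

$$\text{(E)}\quad M>0\ \text{ and }\ |q|<q_E,\qquad\quad\text{(Z)}\quad q>-\sqrt a,\qquad\quad\text{(C)}\quad\chi>0 .$$

*(i) Suppose all three hold. Then for every sufficiently small $\epsilon>0$, equation (1) has a steady solution $U(kx)$, $U=\sum_{\lambda\in\Lambda}U(\lambda)e_\lambda$, with the symmetry of the star. For some fixed $\sigma>0$,*

$$\sum_\lambda|U(\lambda)-U_0(\lambda)|\,e^{\sigma|\lambda|_*}=O(\epsilon).$$

*The linearization about this solution has its $L^2(\mathbb R^2)$ spectrum in $(-\infty,0]$. The bound on $\epsilon$ is locally uniform in $(\mu,q,R)$.*

*(ii) Suppose that $m_*<0$, or $M>0$ and $|q|>q_E$, or $q<-\sqrt a$, or $\chi<0$. Then there is $c>0$ such that, for small $\epsilon$, every steady solution $U(kx)$ with $\sum_\lambda|U(\lambda)-U_0(\lambda)|\le c$ has spectrum in $[c\epsilon^2,\infty)$.*

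Apart from the cases of equality, (E), (Z) and (C) are thus necessary and sufficient for a stable quasipattern with leading profile $U_0$ to exist.

Condition (C) places no restriction on the coefficients of (2). These involve $W$ only at the chord lengths of $S$. Add to $W$ a large multiple of a nonnegative function whose zeros in $[0,2]$ are exactly those lengths. This raises $B(\xi,\xi)$ without bound for unit $\xi\notin S$, and leaves the off-diagonal part of $B|_{S'}$ unchanged. On $S$ we have $B(n,n)=R^2+a-q^2$, which is positive by (E): apply (6) to the single component $n$ with $n\cdot K=-q$. So every point satisfying (E) and (Z) is realized by a stable solution of (1) for a suitable $W$.

## 3 Octagonal Quasipatterns

### 3.1 Ginzburg-Landau Equations

For $N=4$ put $\gamma=g(\pi/4)$ and $\nu=g(\pi/2)$. Then $a=0$, $R^2=(\mu-q^2)/(1+\nu+2\gamma)$, and

$$m_0=2R^2(1+\nu+2\gamma),\qquad m_2=2R^2(1-\nu),\qquad m_4=2R^2(1+\nu-2\gamma).$$

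### 3.2 Sideband analysis

By Proposition 1, $4q_E^2=m_*$. Conditions (E) and (Z) therefore require $\nu<1$, $2|\gamma|<1+\nu$ and

$$q>0,\qquad\frac{\mu}{q^2}>\max\Big\{3,\ \frac{3+\nu+4\gamma}{1-\nu},\ \frac{3+3\nu+2\gamma}{1+\nu-2\gamma}\Big\}. \tag{9}$$

These are the three long-wave curves and the zigzag line found formally in [8]. Subject to (C), the theorem shows that they are the true stability limits, for all couplings and all wavelengths. For $N=8,16,\dots$ the band is likewise $0<2q<\sqrt{m_*}$.

## 4 Decagonal Quasipatterns

### 4.1 Ginzburg-Landau Equations

For $N=5$ put $\nu=g(2\pi/5)$ and $\gamma=g(4\pi/5)$. Then $a=\alpha R^3$ and

$$m_0=2R^2(1+2\nu+2\gamma)-3a,\qquad m_{2,4}=R^2\big[2-\nu(1\pm\sqrt5)-\gamma(1\mp\sqrt5)\big]+2a .$$

The eigenvalues $m_2$ and $m_4$ are double.

### 4.2 Sideband analysis

The space $P\ker J$ is a hyperplane in $\mathbb R^5$, so it meets both two-dimensional eigenspaces. By (8), $4q_L^2\le\min(m_2,m_4)$. Moreover,

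$$m_0-\tfrac12(m_2+m_4)=5R^2(\nu+\gamma-\alpha R).$$

If $\alpha R\le\nu+\gamma$, the least eigenvalue is therefore $m_2$ or $m_4$, and Proposition 1 gives $q_E=q_L$. When $M>0$ the band is

$$-\min\big(q_E,\sqrt{\alpha R^3}\big)<q<q_E,\qquad4q_E^2=\min(m_2,m_4). \tag{10}$$

The limit $q=-\sqrt{\alpha R^3}$ does not occur in [8], where the decagonal criteria depend only on $q^2$. It belongs to a zigzag mode of one set of rolls, with transverse wavenumber of order $\sqrt\epsilon$. This is the Newell-Whitehead scale [23], which (2) does not resolve. The mode gains $q^2$ by moving onto the critical circle, and loses $a$ by violating the resonance.

As an example take $\nu=\gamma=0.7$ and $\alpha=1$, values used in [8]. Then $q_E^2=0.15R^2+0.5R^3$, and the zigzag limit is the more restrictive one for $R<0.3$. As $R\to0$ it removes all but a vanishing fraction of the half band $q<0$.

## 5 Dodecagonal Quasipatterns

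### 5.1 Ginzburg-Landau Equations

For $N=6$ put $\gamma=g(\pi/6)$, $\nu=g(\pi/3)$ and $2\beta=g(\pi/2)$. Then $a=\alpha R$ and

$$m_{0,6}=2R^2\big[1+2\nu\pm2(\gamma+\beta)\big]-a,\qquad m_{2,4}=2R^2\big[1-\nu\pm(\gamma-2\beta)\big]+2a .$$

### 5.2 Sideband analysis

For a phase mode, $s_j=n_j\cdot b$ with $b\in\mathbb R^2$, and

$$(Ps)_j=\tfrac12K\cdot b+\tfrac12|K||b|\cos(2\vartheta_j-\vartheta_K-\vartheta_b).$$

This vector lies in the harmonics $0$ and $2$. The share of harmonic $0$ in its squared norm ranges from $0$ to $2/3$. A phason has the additional factor $\cos6\vartheta_j=\pm1$, which gives the harmonics $6$ and $4$. Thus (8) reproduces the result of [8],

$$4q_L^2=\min\Big\{m_2,\ m_4,\ \frac3{2/m_0+1/m_2},\ \frac3{2/m_6+1/m_4}\Big\}. \tag{11}$$

By Proposition 1 this is the true Eckhaus limit if $m_*$ is $m_2$ or $m_4$, or if $4q_L^2\le a$. In general it is not.

**Proposition 2.** *If $M>0$ and $m_*\in\{m_0,m_6\}$, then*

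$$\sqrt{m_*}\le2q_E\le\sqrt{3a}+\sqrt{m_*+3a}. \tag{12}$$

*Proof.* The lower bound is part of Proposition 1. For the upper bound let $r$ be the eigenvector of $m_*$ with entries $\pm1$, which is constant on each triad. If $K$ makes an angle $\vartheta$ with one vector of a triad, then $\sum_{j\in\kappa}1/(n_j\cdot K)=-3/(|K|\cos3\vartheta)$. Take $K$ at $15^\circ$ to $n_1$, so that $(z_\kappa\cdot r)^2=18/|K|^2$ for both triads. Then (7) is at most

$$6(m_*-4q^2)+3|K|^2+\frac{144\,aq^2}{|K|^2}.$$

At $|K|^4=48aq^2$ this equals $6\big(m_*-4q^2+4\sqrt{3a}\,|q|\big)$, which is negative when $2|q|$ exceeds the upper bound in (12). ∎

Suppose that $m_6$ is strictly the smallest eigenvalue at $\alpha=0$. As $\alpha/R\to0$, the ratio $4q_E^2/m_6$ tends to one, while every entry of (11) stays above $m_6$. A mode of finite wavelength then becomes unstable while all phase and phason diffusion coefficients are still positive. The test mode modulates the relative strength of the two hexagonal sublattices. It also excites the phase sums of the two triads, which the long-wave theory eliminates.

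This happens with positive couplings. For $\nu=\beta=0.2$, $\gamma=0.4$ and $\alpha=R/500$ we have $m_6=0.398R^2$ and $m_2=m_4=1.604R^2$. Equations (11) and (12) give

$$2q_E<0.714R<0.728R<2q_L .$$

The ratio $q_E/q_L$ tends to $\sqrt3/2$ as $\alpha/R\to0$. In addition, (Z) cuts off the band at $q=-\sqrt{\alpha R}$ whenever $\alpha R<q_E^2$.

## 6 Exact Quasipatterns

### 6.1 Setting and instability

Rescale $x$ by $k$, so that the pattern has its wavevectors in $\Lambda$. The symbol of $W$ becomes $W(k|\xi|)$, and we keep the notation $W$ and $B_U$. Steady states solve

$$F(U):=\omega U-\mu U-\frac{\alpha\,U^{p-1}}{(p-1)!}+U\,W(U^2)=0,$$

where $\omega$ is the multiplier $\omega(\xi)=\epsilon^{-2}(k^2|\xi|^2-1)^2$. The linearization is $-\epsilon^2L$, with $L=\omega+B_U$. For a unit vector $n$,

$$\omega(n+Q)=(q+y+n\cdot K)^2,\qquad K=\frac{2k^2Q}{\epsilon},\qquad y=\frac{k^2|Q|^2}{\epsilon}=\frac{|Q||K|}2. \tag{13}$$

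We work with sums $v=\sum_\xi v(\xi)e_\xi$ over arbitrary $\xi\in\mathbb R^2$, with the $\ell^2$ inner product of the coefficients. The matrix elements $L(\xi+\lambda,\xi)$ are continuous in $\xi$ and vanish unless $\lambda\in\Lambda$. Those of $B_U$ are bounded by a summable sequence in $\lambda$.

*The form of $L$ has the same lower bound on finite sums as on $L^2(\mathbb R^2)$.* In one direction, multiply a finite sum by a cutoff of growing width. Its Rayleigh quotient in $L^2$ then tends to the one in $\ell^2$. In the other direction, let $\hat v\in L^2$ have compact support. Apply the $\ell^2$ bound to $\sum_{\lambda\in\Lambda'}\hat v(\xi+\lambda)e_{\xi+\lambda}$, where $\Lambda'$ is a box in $\Lambda\cong\mathbb Z^d$. Integrate over $\xi$ and divide by the size of $\Lambda'$. The result is the $L^2$ form with the term of shift $\lambda$ weighted by $|\Lambda'\cap(\Lambda'-\lambda)|/|\Lambda'|$. This weight tends to one as the box grows.

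The matrix $q^2+B|_S$ is the homogeneous linearization of (2). In the variables $(r,s)$ it therefore equals $M\oplus aJ$.

*Proof of part (ii).* On bounded sets the matrix elements of $B_U$ differ from those of $B$ by $O(c+\epsilon)$. It suffices to give test vectors whose Rayleigh quotient has a negative limit.

* If $m_*<0$ or $|q|>q_E$, choose $K$ and $v$ with $H_K(v)<0$, and place $v$ on $S+\epsilon K/2k^2$. Then $y=O(\epsilon)$, and the form tends to $H_K(v)$.
* If $q<-\sqrt a$, choose $Q\perp n_1$ with $y=-q$, so that $\omega(\pm n_1+Q)=0$. The quotient of $e_{n_1+Q}-e_{-n_1+Q}$ tends to $a-q^2<0$.
* If $\chi<0$, use $e_{\xi/k}$ with $|\xi|=1$, or a vector on $S'+\epsilon K/2k^2$. ∎

### 6.2 The leading-order energy

From now on (E), (Z) and (C) hold, $\epsilon$ is small, and $c,C>0$ do not depend on $\epsilon$. Equation (3) is nondegenerate in $R$ because $m_0>0$. We replace $R$ in $U_0$ by the root $R+O(\epsilon)$ of (3) with the rescaled $W$. Then $F(U_0)$ vanishes on $S$.

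For an additive $h:\Lambda\to\mathbb R$, let $\partial_h$ multiply the coefficient at $\lambda$ by $ih(\lambda)$. Choose a basis $\partial=(\partial_1,\dots,\partial_d)$ of these operators for which the $\partial_iU_0$ are orthonormal. Put

$$\rho=\epsilon^{1/4}.$$

The *blocks* are the disjoint sets $S+Q$ with $|Q|\le\rho$, and $\Omega$ is their union. For $\phi$ defined on $|Q|\le\rho$ with values in $\mathbb C^d$, set

$$T_0\phi=\sum_Qe_Q\,\phi(Q)\cdot\partial U_0 .$$

This map is an isometry. By (A3) its range in each block is $\{r=0,\ s\in\ker J\}$.

We consider pairs $X=(\phi,w)$ with $w$ orthogonal to the range of $T_0$, and define

$$\|X\|_\rho^2=\rho^{-2}\sum_Q|Q|^2|\phi(Q)|^2+\|w\|^2,$$

$$\mathcal E_0(X',X)=\big\langle T_0\phi'+w',(\omega-q^2)(T_0\phi+w)\big\rangle+\big\langle w',(q^2+B_{U_0})w\big\rangle .$$

**Lemma 1.** $\mathcal E_0(X,X)\ge c\|X\|_\rho^2$.

*Proof.* We use the following consequence of Young's inequality.

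(∗) Let $D\ge0$ be diagonal and let $A$ be Hermitian with $\|A\|\le C$. If $D+A\ge c$ on vectors supported where $D\le t$, with $t=C+c+2C^2/c$, then $D+A\ge c/2$.

*Step 1: one block.* Since $\Gamma$ is finite and $\rho$ is small, $B_{U_0}$ does not couple different blocks. Let $v=T_0\phi+w$ on the block $Q$. The matrix $M\oplus aJ$ annihilates $T_0\phi$, so this block contributes $h_Q(v)+O(\rho)|w|^2$, where

$$h_Q(v)=\sum_n\big[(q+y+n\cdot K)^2-q^2\big]|v_n|^2+r^*Mr+a\,s^*Js .$$

We claim that

$$h_Q(v)\ge c\big(|w|^2+\min(1,y)|v|^2\big). \tag{14}$$

This is the required bound on the block, since $\min(1,y)\ge|Q|^2/\rho^2$ and $|v|\ge|\phi(Q)|$. By (E) and (6), for every $K$,

$$H_K(v)\ge c\Big(|w|^2+\sum_n(n\cdot K)^2|v_n|^2\Big). \tag{15}$$

By (Z), either $q>0$ or $q^2<a$.

Let $q>0$, and put $K'=qK/(q+y)$. Then $q+y+n\cdot K=(1+y/q)(q+n\cdot K')$, so

$$h_Q(v)\ge H_{K'}(v)+\frac{2y}q\sum_n(q+n\cdot K')^2|v_n|^2 .$$

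Now (14) follows from (15) and $(n\cdot K')^2+(q+n\cdot K')^2\ge q^2/2$.

Let $q^2<a$, so that $J\ne0$. A nonzero $K$ is orthogonal to at most one $n_j$, and $\ker J$ contains no vector with a single nonzero entry. By compactness in the direction of $K$, (15) remains true with $\min(1,|K|^2)|v|^2$ added inside the bracket. Fix a small $y_0>0$.

If $y\le y_0$, then $|K|^2=4k^2y/\epsilon$ gives $\min(1,|K|^2)\ge y/y_0$. Also

$$h_Q(v)-H_K(v)\ge-y\sum_n\big[2|q|+1+(n\cdot K)^2\big]|v_n|^2 .$$

For small $y_0$ this yields $h_Q\ge H_K/2$, and (14) follows.

If $y\ge y_0$, then $|K|\ge c\epsilon^{-1/2}$ and $y\le\rho|K|/2$. For fixed $t$, the inequality $\omega(n+Q)\le t$ forces $|n\cdot K|=o(|K|)$. It can therefore hold on at most one antipodal pair. On such a pair $h_Q\ge(a-q^2)|v|^2$, because $M_{jj}>aJ_{jj}=a$. Statement (∗) gives $h_Q\ge c|v|^2$, and (14) follows again.

*Step 2: outside the blocks.* We show that $\omega+B_{U_0}\ge c$ on vectors supported outside $\Omega$. By (∗) we may restrict to a set $\{\omega\le t\}$, which is an annulus of width $O(\epsilon)$.

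Suppose that $\xi$ and $\xi+\lambda$ both lie in this annulus, with $\lambda\in\Gamma\setminus\{0\}$. Then $\xi$ is within $O(\sqrt\epsilon)$ of a unit vector $\zeta$ with $|\zeta+\lambda|=1$. Since $\sqrt\epsilon\ll\rho$ and $\xi\notin\Omega$, we have $\zeta\in S'$. By (A1), also $\zeta+\lambda\in S'$. The restricted operator is thus a direct sum of scalars, each at least $\chi-o(1)$, and of matrices on subsets of $S'+Q$ with $|Q|\le\rho$.

For these matrices, first let $y\le y_0$. The inequality $(b+y)^2\ge(1-y)b^2-y$ gives the lower bound $\chi-O(y_0+\rho)$. For $y\ge y_0$, as in Step 1, at most one antipodal pair $\pm\zeta$ of $S'$ meets the annulus. Such a pair is not coupled. Otherwise $\lambda=2\zeta\in\Lambda$ would satisfy $\lambda\bar\lambda=4$. Since $N=5$ and $2$ is prime in $\mathbb Z[e^{2\pi i/5}]$, this would give $\zeta\in\Lambda$, contrary to (A1). So the matrix is diagonal and at least $\chi-o(1)$.

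*Step 3: the coupling.* Write $w=w_{\rm in}+w_{\rm out}$, supported in $\Omega$ and outside it. Since $B_{U_0}$ is bounded, Step 2 also gives

$$\langle w_{\rm out},(\omega+B_{U_0})w_{\rm out}\rangle\ge c\,\|(1+\omega)^{1/2}w_{\rm out}\|^2 .$$

By (A1), a shift in $\Gamma$ takes a point of $\Omega$ either into $\Omega$ or to a point where $\omega\ge c\epsilon^{-2}$. The cross term is therefore at most $C\epsilon\|\omega^{1/2}w_{\rm out}\|\,\|w_{\rm in}\|$, and it can be absorbed. ∎

For fixed $\epsilon$, the form $\mathcal E_0(X,X)$ is equivalent to $\sum|Q|^2|\phi(Q)|^2+\|(1+\omega)^{1/2}w\|^2$. The upper bound holds because the $\phi\phi$ term is even in $Q$ and vanishes at $Q=0$.

### 6.3 Phase and phason modes

For functions on $\Lambda$ and $\sigma\le1$ put

$$|f|_\sigma=\sum_\lambda|f(\lambda)|e^{\sigma|\lambda|_*},\qquad|f|'_\sigma=\sum_\lambda|f(\lambda)|(1+|\lambda|_*)^{d+4}e^{\sigma|\lambda|_*}.$$

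Both are algebra norms. Call $U$ *symmetric* if its coefficients are real and invariant under the symmetries of $S$. Call it *admissible at $\sigma$* if, in addition, $|U-U_0|'_\sigma\le\epsilon^{15/8}$.

For admissible $U$ put $\psi=\partial U$ and $f=\partial F(U)$. Each $\partial_i$ is a derivation that commutes with Fourier multipliers, so $L\psi=f$. Define

$$T\phi=\sum_Qe_Q\,\phi(Q)\cdot\psi,\qquad\phi\cdot f=\sum_Qe_Q\,\phi(Q)\cdot f,\qquad\mathcal C\phi=LT\phi-\phi\cdot f,$$

and the $d\times d$ matrices $b(Q',Q)=\langle e_{Q'}\psi,Le_Q\psi\rangle$. These vanish unless $\lambda=Q'-Q\in\Lambda$. If either argument is zero, they are linear in $f$:

$$b(\lambda,0)=\langle e_\lambda\psi,f\rangle,\qquad b(0,-\lambda)=\langle f,e_{-\lambda}\psi\rangle .$$

Let $b^\circ(Q',Q)$ be the first of these values if $|Q|\le|Q'|$, and the second otherwise. Then

$$\langle T\phi'+w',L(T\phi+w)\rangle=\mathcal E(X',X)+\mathcal R(X',X), \tag{16}$$

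where

$$\mathcal E=\sum\phi'(Q')^*(b-b^\circ)(Q',Q)\,\phi(Q)+\langle\mathcal C\phi',w\rangle+\langle w',\mathcal C\phi\rangle+\langle w',Lw\rangle,$$

$$\mathcal R=\sum\phi'(Q')^*\,b^\circ(Q',Q)\,\phi(Q)+\langle\phi'\cdot f,w\rangle+\langle w',\phi\cdot f\rangle .$$

The remainder $\mathcal R$ vanishes for an exact solution. The next lemma controls the small divisors.

**Lemma 2.** *Let $U$ be admissible at $\sigma$. There is a sequence $\theta$ with $|\theta|_\sigma\le C$ such that the kernel of $\mathcal E-\mathcal E_0$, between points that differ by $\lambda$, is bounded by*

$$\epsilon^{-1/8}|Q||Q'|\,\theta(\lambda),\qquad\epsilon^{-1/8}|Q|\,\theta(\lambda),\qquad\epsilon^{15/8}\theta(\lambda)$$

*in the $\phi\phi$, $\phi w$ and $ww$ entries, respectively. Consequently*

$$|(\mathcal E-\mathcal E_0)(X',X)|\le C\epsilon^{1/8}\|X'\|_\rho\|X\|_\rho. \tag{17}$$

*Proof.* The element $B_U(\xi+\lambda,\xi)$ is the sum of a term independent of $\xi$ and of

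$$2\sum_{\lambda'}U(\lambda-\lambda')\,W(k|\xi+\lambda'|)\,U(\lambda').$$

So it and its first two $\xi$-derivatives are bounded by a sequence with $|\cdot|'_\sigma\le C$. Likewise $B_U-B_{U_0}$ is bounded by a sequence of norm $O(\epsilon^{15/8})$. This gives the $ww$ bound.

Write $\psi=\psi^0+\psi^1$ with $\psi^0=\partial U_0$. The first two derivatives of $\omega$ are bounded by $C\epsilon^{-2}(1+|\xi|)^3$, and $\epsilon^{-2}|U-U_0|'_\sigma\le\epsilon^{-1/8}$.

The operator $\mathcal C$ is the sum over $Q$ of $\phi(Q)\cdot[L,e_Q]\psi$. The part $[\omega,e_Q]\psi^0=(\omega-q^2)e_Q\psi^0$ is the one contained in $\mathcal E_0$. By the mean value theorem, the parts $[\omega,e_Q]\psi^1$ and $[B_U,e_Q]\psi$ obey the $\phi w$ bound.

For fixed $\lambda$ with $|\lambda|\le2\rho$, regard $b(Q+\lambda,Q)$ as a function of $Q$ on $|Q|\le2\rho$. Its part $\langle e_{Q+\lambda}\psi^0,\omega\,e_Q\psi^0\rangle$ vanishes unless $\lambda=0$, because distinct points of $S$ are more than $2\rho$ apart. For $\lambda=0$ this part, minus its value at $Q=0$, is the $\phi\phi$ term of $\mathcal E_0$.

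Every other part contains either $B_U$ or a factor $\psi^1$. Their sum has first and second $Q$-derivatives bounded by $\epsilon^{-1/8}\theta_1(\lambda)$, where

$$\sum_\lambda\theta_1(\lambda)(1+|\lambda|_*)^de^{\sigma|\lambda|_*}\le C .$$

For $\lambda=0$ this sum is even in $Q$, since $\omega$, $W$ and $U$ are even and $\psi$ is odd. It therefore differs from its value at $Q=0$ by at most $C\epsilon^{-1/8}|Q|^2$.

For $\lambda\ne0$, the definition of $b^\circ$ gives

$$|(b-b^\circ)(Q',Q)|\le\epsilon^{-1/8}\theta_1(\lambda)\min(|Q|,|Q'|).$$

Since $\max(|Q|,|Q'|)\ge|\lambda|/2$, (A2) gives $\min(|Q|,|Q'|)\le2|\lambda|_*^d\,|Q||Q'|$. This proves the $\phi\phi$ bound.

Finally, (17) follows from Young's convolution inequality and $\epsilon^{-1/8}\rho=\epsilon^{1/8}$. ∎

### 6.4 The Newton step

**Lemma 3.** *There are $\sigma_0,\tau>0$ with the following property. If $0<\delta<\sigma\le\sigma_0$ and $U$ is admissible at $\sigma$, then there is a symmetric $v$ with*

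$$|v|'_{\sigma-\delta}\le C\delta^{-\tau}|F(U)|_\sigma,\qquad|F(U)+Lv|_{\sigma-\delta}\le C\delta^{-\tau}|F(U)|_\sigma^2 .$$

*Proof.* Write $F=F(U)$. Take pairs $X$ supported in $\Lambda$ with $\phi(0)=0$, and complete them in the norm given by $\mathcal E_0$. By Lemmas 1 and 2, $\mathcal E$ is bounded and coercive on this space. The right side of

$$\mathcal E(X',X)=-\langle T\phi'+w',F\rangle \tag{18}$$

is a bounded functional of $X'$, by (A2) and $|T^*F|_\sigma\le C|F|_\sigma$. The Lax-Milgram lemma gives a unique solution $X$.

Equation (18) also holds when $w'=0$ and $\phi'$ is supported at $Q=0$. The left side then vanishes by construction. The right side vanishes because $\psi$ is odd and $F$ is even.

*Decay.* Put $\sigma'=\sigma-\delta/2$ and fix a large $\ell$. Let $\Theta$ multiply $\phi(Q)$, and $w$ on the block $Q$, by $\exp(\sigma'\min(|Q|_*,\ell))$. Outside $\Omega$ let it multiply $w(\xi)$ by $\exp(\sigma'\min(|\xi|_*,\ell))$. This bounded weight is constant on each block, so it preserves our space. Its values at points that differ by $\lambda$ have ratio at most $e^{\sigma(|\lambda|_*+2)}$.

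Compare $\mathcal E(\Theta Y,\Theta^{-1}Y)$ with $\mathcal E_0(Y,Y)$. The term of $\mathcal E_0$ containing $\omega$ is unchanged by the weights. The term containing $B_{U_0}$ has finite range and changes by $O(\sigma_0)\|Y\|_\rho^2$. By the kernel bounds of Lemma 2, (17) survives the weights. Hence, for small fixed $\sigma_0$,

$$\operatorname{Re}\mathcal E(\Theta Y,\Theta^{-1}Y)\ge c\|Y\|_\rho^2 .$$

Take $X'=\Theta^2X$ in (18) and use (A2) on the right side. This gives $\|\Theta X\|_\rho\le C\delta^{-d}|F|_\sigma$, uniformly in $\ell$. Let $\ell\to\infty$. Using (A2) once more, and then the Cauchy-Schwarz inequality, we get

$$|\phi|'_{\sigma-\delta}+|w|'_{\sigma-\delta}\le C\delta^{-\tau}|F|_\sigma$$

for some $\tau$ depending only on $d$. After enlarging $\tau$, the function $v=T\phi+w$ satisfies the first estimate. The construction commutes with the symmetries of $S$ and with conjugation of the coefficients. By uniqueness, $v$ is symmetric.

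*Residual.* Put $G=F+Lv$, which has finite norm $|G|_{\sigma-\delta}$. By (16) and (18),

$$\langle T\phi'+w',G\rangle=\mathcal R(X',X)$$

for all finitely supported $X'$. The kernels in $\mathcal R$ are bounded by convolutions of $|f|$ and $|\psi|$, and $|f|_{\sigma-\delta}\le C\delta^{-1}|F|_\sigma$. Taking first $w'=0$ and then $\phi'=0$, we obtain

$$|T^*G|_{\sigma-\delta}+|(1-T_0T_0^*)G|_{\sigma-\delta}\le C\delta^{-\tau-1}|F|_\sigma^2 .$$

Now write

$$G=T_0T^*G+(1-T_0T_0^*)G-T_0(T-T_0)^*G .$$

The last term has norm $O(\epsilon^{15/8})|G|_{\sigma-\delta}$ and can be absorbed. Enlarging $\tau$ again gives the second estimate. ∎

### 6.5 Existence and stability

*Proof of part (i).* The function $F(U_0)$ is supported on a fixed finite subset of $\Lambda\setminus S$. By (A1), $\omega\ge c\epsilon^{-2}$ there. Hence

$$U^{(0)}=U_0-\omega^{-1}F(U_0)$$

satisfies $|U^{(0)}-U_0|'_{\sigma_0}=O(\epsilon^2)$ and $|F(U^{(0)})|_{\sigma_0}=O(\epsilon^2)$.

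Put $\sigma_j=\sigma_0(1+2^{-j})/2$. Define $U^{(j+1)}=U^{(j)}+v^{(j)}$ by Lemma 3, with $\sigma=\sigma_j$ and $\delta=\sigma_j-\sigma_{j+1}$. The nonlinear remainder $F(U+v)-F(U)-Lv$ does not contain $\omega$, and its norm is at most $C|v|_{\sigma_{j+1}}^2$. So $E_j=|F(U^{(j)})|_{\sigma_j}$ satisfies

$$E_{j+1}\le C\,4^{\tau j}E_j^2 .$$

The numbers $x_j=C4^{\tau(j+1)}E_j$ then obey $x_{j+1}\le x_j^2$, with $x_0=O(\epsilon^2)$. It follows that $\sum_j|v^{(j)}|'_{\sigma_{j+1}}=O(\epsilon^2)$, which keeps every iterate admissible. The limit $U$ is symmetric, solves $F(U)=0$, and satisfies $|U-U_0|'_{\sigma_0/2}=O(\epsilon^2)$. Together with the $O(\epsilon)$ shift of $R$, this is the stated estimate.

For this solution $f=0$, and so $\mathcal R=0$. Let $v$ be any finite Fourier sum, with wavevectors anywhere in $\mathbb R^2$. Since $T_0^*T=1+O(\epsilon^2)$, we can write $v=T\phi+w$ with $w$ orthogonal to the range of $T_0$. Lemmas 1 and 2 hold for arbitrary $|Q|\le\rho$. With (16) they give

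$$\langle v,Lv\rangle=\mathcal E(X,X)\ge(c-C\epsilon^{1/8})\,\|X\|_\rho^2\ge0. \tag{19}$$

By section 6.1, $L\ge0$ on $L^2(\mathbb R^2)$.

The inequalities (15) and $\chi>0$ persist under small changes of $(\mu,q,R)$, and both cases in Step 1 are open conditions. All constants are therefore locally uniform. ∎

## 7 Conclusions

We have determined the stable wavenumber band of exact quasipatterns near threshold. The small divisors do not alter it at leading order. Their effect on the energy is controlled by the gradients of the phases and phasons, because the corresponding shifts are exact symmetries. The same estimate constructs the stable patterns without excluding any small values of $\epsilon$.

For octagonal patterns the limits of Echebarria and Riecke are exact at this order, provided the cross-roll condition holds. For decagonal and dodecagonal patterns their criteria must be supplemented by the zigzag condition $q>-\sqrt a$, and the long-wave threshold must be replaced by (5). For weakly resonant dodecagonal patterns, (5) can be strictly smaller than the long-wave threshold.

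The theorem concerns spectral stability in the gradient model (1), with the resonant term scaled to enter at the same order as the cubic ones. It does not decide stability on the boundary of the balloon, and part (ii) does not assert that solutions exist at every unstable parameter value. It remains to be seen whether the finite-wavelength instabilities saturate or create defects, and whether the theory extends to systems without a Lyapunov functional.

## References

1. D. Shechtman, I. Blech, D. Gratias, J. W. Cahn, Phys. Rev. Lett. 53 (1984) 1951.
2. B. Christiansen, P. Alstrøm, M. T. Levinsen, Phys. Rev. Lett. 68 (1992) 2157.
3. W. S. Edwards, S. Fauve, Phys. Rev. E 47 (1993) R788.
4. E. Pampaloni, P. L. Ramazza, S. Residori, F. T. Arecchi, Phys. Rev. Lett. 74 (1995) 258.
5. B. A. Malomed, A. A. Nepomnyashchii, M. I. Tribelskii, Sov. Phys. JETP 69 (1989) 388.
6. H. W. Müller, Phys. Rev. E 49 (1994) 1273.
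7. R. Lifshitz, D. M. Petrich, Phys. Rev. Lett. 79 (1997) 1261.
8. B. Echebarria, H. Riecke, *Sideband instabilities and defects of quasipatterns*, Physica D 158 (2001) 45; arXiv:nlin/0012031.
9. M. M. Sushchik, L. S. Tsimring, Physica D 74 (1994) 90.
10. B. Echebarria, H. Riecke, *Instabilities of hexagonal patterns with broken chiral symmetry*, arXiv:patt-sol/9906008.
11. A. M. Rucklidge, W. J. Rucklidge, Physica D 178 (2003) 62.
12. G. Iooss, A. M. Rucklidge, J. Nonlinear Sci. 20 (2010) 361.
13. A. M. Rucklidge, M. Silber, *Design of parametrically forced patterns and quasipatterns*, arXiv:0805.0878.
14. B. Braaksma, G. Iooss, L. Stolovitch, Commun. Math. Phys. 353 (2017) 37.
15. B. Braaksma, G. Iooss, Arch. Ration. Mech. Anal. 231 (2019) 1917.
16. G. Iooss, A. M. Rucklidge, *Patterns and quasipatterns from the superposition of two hexagonal lattices*, arXiv:2010.09274.
17. I. Melbourne, J. Rademacher, B. Rink, S. Zelik, *Quasicrystals in pattern formation*, Parts I and II, arXiv:2410.19967 and arXiv:2501.18042.
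18. A. Mielke, Commun. Math. Phys. 189 (1997) 829.
19. S. M. Kozlov, Trudy Moskov. Mat. Obshch. 46 (1983) 99.
20. J. Moser, Ergodic Theory Dynam. Systems 8 (1988) 251.
21. E. Zehnder, Comm. Pure Appl. Math. 28 (1975) 91.
22. J. M. Combes, L. Thomas, Commun. Math. Phys. 34 (1973) 251.
23. A. C. Newell, J. A. Whitehead, J. Fluid Mech. 38 (1969) 279.
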